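\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\begin{document}

\title{Welsh's log-concavity inequality near the degeneracy\\ and the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with order $n$, maximum degree $\Delta$, degeneracy $d$ and chromatic polynomial $P_G(x)$. Zhang and Dong recently proved Welsh's inequality $P_G(x)^2\ge P_G(x-1)P_G(x+1)$ for real $x\ge n-1$. We show that, once $x$ exceeds a constant depending only on $\eps>0$, the inequality holds for all real
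$x\ge(1+\eps)\min\{(n-1+2d)/3,\ \max\{\Delta,n/3\},\ 4.25\Delta\}$.
For large integers $x$, it suffices that $x\ge d+\eps n$, where the coefficient of $d$ is best possible, or that $x\ge(1+1/\e+\eps)\Delta$. The latter condition lowers the best previous coefficient of $\Delta$ from about $6.01$ to about $1.37$. For triangle-free graphs we lower it to $1+\eps$.
\end{abstract}

\noindent\textbf{Keywords:} chromatic polynomial, log-concavity, degeneracy, hard-core model

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 05C31, 05C15, 60C05

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$ of order $n\ge1$, we write $\Delta$, $\omega(G)$ and $\chi(G)$ for its maximum degree, clique number and chromatic number. Its \emph{degeneracy} $d$ is the least integer such that, in some ordering of the vertices, each vertex has at most $d$ earlier neighbors. Thus $d\le\Delta\le n-1$. The \emph{chromatic polynomial} $P_G(x)$ counts the proper $x$-colorings of $G$ when $x$ is a positive integer, and it equals $1$ for the graph with no vertices. Let $\rho(G)$ be the largest real zero of any $P_H$, where $H$ is a nonempty induced subgraph of $G$.

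Welsh, and later Brenti~\cite{Brenti}, conjectured that
\begin{equation}\label{welsh}
P_G(x)^2\ge P_G(x-1)P_G(x+1)
\end{equation}
at every positive integer $x$. Seymour~\cite{Seymour} found counterexamples at $x=6$, so the question is how large $x$ must be. In terms of the order, Zhang and Dong~\cite{ZD} proved \eqref{welsh} for all real $x\ge n-1$. This settled a conjecture of Dong, Koh and Teo~\cite{DKT}, and it is sharp for complete graphs.

In terms of the maximum degree, Fadnavis~\cite{Fad} obtained \eqref{welsh} for $x>\sqrt2K\Delta+1$, where $K\Delta$ bounds the moduli of the zeros of $P_G$. The result is stated for integers, but its proof applies to real $x$. Bencs and Regts~\cite{BR} proved that every complex zero of $P_G$ has modulus at most $4.25\Delta$, which gives a threshold of about $6.01\Delta$.

We lower both thresholds. Put
\[
\tau(G)=\min\Big\{\frac{n-1+2d}{3},\ \max\Big\{\Delta,\frac n3\Big\},\ 4.25\Delta\Big\}.
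\]
Then $\tau(G)\le n-1$, with equality only for complete graphs.

\begin{theorem}\label{real}
For every $\eps>0$ there is $x_0$ such that \eqref{welsh} holds strictly for every graph $G$ and every real $x\ge\max\{x_0,(1+\eps)\tau(G)\}$.
\end{theorem}

The quantity $\tau(G)$ arises as an upper bound on $\rho(G)$. At integers the real zeros play no role, and much smaller values of $x$ are allowed. Our main result covers both situations.

\begin{theorem}\label{main}
For every $\eps>0$ there are $x_0,c>0$ with the following property. Let $G$ be a graph of order $n\ge 1$, and let $x\ge x_0$ be an integer, or a real number with $x\ge(1+\eps)\rho(G)$. Suppose that one of the following holds:
\begin{enumerate}
\item $x\ge(1+1/\e+\eps)\Delta$;
\item $x\ge(1+\eps)\Delta$, $x$ is an integer, and $G$ is triangle-free;
\item $x\ge d+\eps n$;
\item $x\ge\eps n$ and $\omega(G)\le1/\eps$.
\end{enumerate}
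Then $P_G(x)^2\ge\exp(cn/x^2)\,P_G(x-1)P_G(x+1)>0$.
\end{theorem}

We also record a simple bound that needs no largeness assumption.

\begin{theorem}\label{explicit}
If $\Delta\ge1$, then \eqref{welsh} holds for every integer $x\ge3\Delta$.
\end{theorem}

\noindent{\bf Remark}.
By joining Seymour's graphs to large cliques, Fadnavis~\cite[Section~3]{Fad} obtained graphs violating \eqref{welsh} at an integer $x=(1-o(1))n$. Hence the coefficient $1$ of $d$ in (iii) cannot be reduced, and $1+1/\e$ in (i) cannot be replaced by a number less than $1$. We do not compute $x_0$. Theorems~\ref{real} and~\ref{main} do not supersede the exact bound of~\cite{ZD} for small graphs or for graphs with $d=(1-o(1))n$.

\medskip
The proof compares a random color class with a hard-core model in which every vertex is occupied with probability $1/x$. Hard-core models were recently used by Yang~\cite{Yang} to prove rapid mixing of the Glauber dynamics on colorings above $(1+1/\e)\Delta$, so this threshold has already appeared for that problem. We do not use the mixing result. Our task is to determine the sign of a second difference of $\log P_G$ of order only $n/x^2$. To reach this precision we remove color classes one after another and compare consecutive errors. This follows the spirit of the hierarchies of Lacker~\cite{Lacker} and of Ren and Wang~\cite{RW} for mean-field Gibbs measures.

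Section~\ref{sec2} collects identities and bounds on real zeros, and Section~\ref{sec3} contains the key lemmas. The theorems are proved in Section~\ref{sec4}, and Section~\ref{sec5} lists open problems.

\section{Preliminaries}\label{sec2}

Fix $G$ and $x>1$, and put $V=V(G)$. We identify an induced subgraph $H$ with its vertex set, and write $\I(H)$ for its family of independent sets, including $\emptyset$. Let $N(v)$ be the neighborhood of $v$ in $G$, and let $N[S]$ consist of $S$ and all neighbors of its vertices. Products and functions of vectors in $\R^V$ are taken coordinatewise. The indicator vector of $S$ is $\one_S$, and $\one=\one_V$.

Our starting point is a pair of identities also used in~\cite{ZD}. Classifying colorings by the class of the first color, or by the class containing a given $v\in H$, gives
\begin{equation}\label{classes}
P_H(y)=\sum_{I\in\I(H)}P_{H-I}(y-1)=y\sum_{I\in\I(H),\,v\in I}P_{H-I}(y-1).
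\end{equation}
Call a real number $y$ \emph{feasible} if $P_H(y)>0$ for all $H\subseteq V$. For feasible $y$, define $\lambda^{H,y}\in\R^V$ by
\[
\lambda^{H,y}_v=\frac{xP_{H-v}(y)}{P_H(y)}\quad(v\in H),\qquad \lambda^{H,y}_v=0\quad(v\notin H).
\]
If $y-1$ is feasible, then so is $y$, and
\[
\mu_{H,y}(I)=P_{H-I}(y-1)/P_H(y)
\]
is a probability distribution on $\I(H)$. For an integer $y$, it is the law of one color class in a uniform proper $y$-coloring. If $x-1$ is feasible, define for $J\subseteq V$
\[
\psi(J)=\log\frac{P_{G-J}(x-1)P_G(x)}{P_{G-J}(x)P_G(x-1)},\qquad h_v(J)=\psi(J\cup\{v\})-\psi(J).
\]
Thus $\psi(\emptyset)=0$, and $h_v(J)=\log(\lambda_v^{G-J,x-1}/\lambda_v^{G-J,x})$ for $v\notin J$.

\begin{lemma}\label{ident}
Let $y-1$ be feasible, let $v\in H\subseteq V$, and let $I$ have law $\mu_{H,y}$.
\begin{enumerate}
\item $\Pr(v\in I)=1/y$ and $\E\lambda^{H-I,y-1}=\lambda^{H,y}$.
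\item $\mu_{H,y}(J+v)=\mu_{H,y}(J)\lambda_v^{H-J,y-1}/x$ whenever $J\in\I(H)$ and $v\notin N[J]$.
\item $1/\lambda^{H,y}_v=(y/x)\,\mu_{H-v,y}(\{J:J\cap N(v)=\emptyset\})$.
\item If $x-1$ is feasible and $(H,y)=(G,x+1)$, then $\displaystyle \E\e^{\psi(I)}=\frac{P_G(x)^2}{P_G(x-1)P_G(x+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from the definitions. The first assertion of (i), and also (iii), restate the second identity in \eqref{classes}. By the first identity,
\[
\E\lambda_v^{H-I,y-1}=\frac{x}{P_H(y)}\sum_{J\in\I(H-v)}P_{H-v-J}(y-1)=\lambda^{H,y}_v.
\]
In (iv), the factors $P_{G-I}(x)$ cancel and the first identity applies again.
\end{proof}

The bound $\max\{\Delta,n/3\}$ in the next lemma is due to Dong and Koh~\cite{DK}; we include a proof for completeness.

\begin{lemma}\label{zeros}
$\rho(G)\le\tau(G)$.
\end{lemma}

\begin{proof}
The bound $4.25\Delta$ follows from the theorem of~\cite{BR} quoted above.

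Next we show by induction on $|H|$ that $P_H(y)>0$ for $y>(|H|-1+2d)/3$. If $|H|\le d+1$, then $y>|H|-1$, and the expansion of $P_H$ in falling factorials gives the claim. Otherwise $y>d$. Choose $u$ with $\deg_H(u)\le d$. The indicator of $j=0$ equals $1-j+(j-1)_+$ for integers $j\ge0$, so \eqref{classes} gives
\[
P_H(y)=(y-\deg_H(u))P_{H-u}(y)+y\sum_{I\in\I(H-u)}(|I\cap N(u)|-1)_+P_{H-u-I}(y-1).
\]
Only sets with $|I|\ge2$ contribute to the sum, so the induction hypothesis applies to every term.

For the remaining bound, give each $v\in H$ a set $F(v)\subseteq\{1,\dots,\ell\}$ of forbidden colors, where $|F(v)|+\deg_H(v)\le\Delta$. For large integers $y$, the number of proper $y$-colorings respecting $F$ is a polynomial $Q(y)$. We show by induction on $|H|$ that $Q(y)>0$ for real $y>\max\{\Delta,\ell+|H|/3\}$. The case $H=\emptyset$ is trivial.

Fix $u\in H$. If $J_i$ is the set of its neighbors with color $i$, then the number of colors available at $u$ is $y-|F(u)|-\deg_H(u)+\sum_i a_{i,J_i}$, where $a_{i,J}=(|J|+|F(u)\cap\{i\}|-1)_+$. Summing over the colorings of $H-u$ yields
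\[
Q=(y-|F(u)|-\deg_H(u))Q_0+\sum_{i\le\ell}\sum_Ja_{i,J}Q_{i,J}+(y-\ell)\sum_J(|J|-1)_+Q_{\ell+1,J}.
\]
Here $Q_0$ is the polynomial for $H-u$, and $J$ ranges over the independent sets of neighbors of $u$ on which the color in question is allowed. The polynomial $Q_{i,J}$ is that of $H-u-J$, with $i$ also forbidden at all neighbors of $J+u$. The degree condition is preserved, and $\ell$ increases only when at least three vertices are deleted. The induction follows, and we take $\ell=0$.
\end{proof}

For $z\in[0,\infty)^V$, the \emph{hard-core distribution} on $\I(G)$ is
\[
\nu_z(I)=\frac1{Z(z)}\prod_{v\in I}\frac{z_v}x,\qquad Z(z)=\sum_{I\in\I(G)}\prod_{v\in I}\frac{z_v}x.
\]
Define
\[
g_v(z)=\frac{Z(z\one_{V\setminus N[v]})}{Z(z)}=x\,\partial_v\log Z(z),\qquad \pi(z)=zg(z).
\]
Thus $g_v(z)=\nu_z(v\notin N[I])$ and $\pi_v(z)=x\nu_z(v\in I)$. We write $Dg$ and $D\pi$ for the Jacobian matrices.

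Put $m=\lfloor\log^2x\rfloor$. For $0<\delta<1$, call $(G,x)$ \emph{$\delta$-admissible} if there is $b\in[1,1/\delta]$ such that:
\begin{itemize}
\item[(A1)] each $y\in\{x,x-1,\dots,x-m-1\}$ is feasible, and $1\le\lambda_v^{H,y}\le b$ for all $v\in H\subseteq V$;
\item[(A2)] $\pi(\zeta)=\one$ for some $\zeta\in[1,b]^V$;
\item[(A3)] $b\Delta\le(1-\delta)\e x$ or $n\le x/\delta$.
\end{itemize}

\section{Key lemmas}\label{sec3}

Throughout this section, $(G,x)$ is $\delta$-admissible and $x$ is large in terms of $\delta$. Positive constants $c,C$ depend only on $\delta$, and $C_k$ may also depend on $k$; they may change from line to line. Note that $\Delta+1\le Cx$. Terms $o(1)$ tend to zero as $x\to\infty$ with $\delta$ and $k$ fixed, uniformly in all other data.

We use the normalized norms $|a|_q=(n^{-1}\sum_v|a_v|^q)^{1/q}$ and the associated operator norms $|B|_{q\to q'}$. For a random vector, $\|X\|_q=(\E|X|_q^q)^{1/q}$. A matrix is \emph{bounded} if all its absolute row and column sums are at most $C$, in which case $|B|_{q\to q}\le C$ for all $q\in[1,\infty]$.

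If the first alternative in (A3) holds, let $x\A$ be the adjacency matrix of $G$ plus the identity. Otherwise let $x\A$ be the all-ones matrix. In both cases $\A$ is bounded.

The first lemma concerns the hard-core model alone. Its proof uses Weitz's recursion~\cite{Weitz} and a square-root contraction of the kind found in~\cite{SSSY,MP}.

\begin{lemma}\label{hc}
Let $z,z'\in[0,b]^V$.
\begin{enumerate}
\item We have $c\le g_v(z)\le1$, and $|g(z)-g(z')|_q\le C\big|\A|z-z'|\big|_q$ for $2\le q\le\infty$.
\item The matrix $Dg(z)$ is bounded, and $|Dg(z)-Dg(z')|_{\infty\to1}\le C|z-z'|_1$. The same holds for $D\pi$.
\item There is $p\in(2,3]$, depending only on $\delta$, with the following property. Suppose that $z,z'$ are at least $1$ on $U\subseteq V$ and vanish elsewhere. Then the $U\times U$ block $\Sigma(z)$ of $D\pi(z)\diag(z)$ is symmetric with eigenvalues in $[c,C]$, and
\[
|\Sigma(z)^{-1}|_{p\to p}\le C,\qquad |z-z'|_p\le C|\pi(z)-\pi(z')|_p.
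\]
\end{enumerate}
\end{lemma}

\begin{proof}
First, $g_v(z)\ge\prod_{w\in N[v]}(1+z_w/x)^{-1}\ge c$. Let dots denote derivatives in a fixed direction $a\in\R^V$.

\smallskip
\noindent{\bf Claim 1}. $|\dot g|_q\le C\big|\A|a|\big|_q$ for $2\le q\le\infty$, and $|\ddot g|_\infty\le C|a|_\infty^2$.

\smallskip
Suppose that the first alternative in (A3) fails, so $n\le x/\delta$. Then $g_v$ is a ratio of two polynomials with values in $[1,C]$, whose first and second partial derivatives are $O(1/x)$ and $O(1/x^2)$. The claim follows.

Now suppose that $b\Delta\le(1-\delta)\e x$. For $v\in U\subseteq V$, put
\[
s_{U,v}=\log\frac{Z(z\one_{U-v})}{Z(z\one_{U\setminus N[v]})}\in[0,C],\qquad g_{U,v}=\frac1{\e^{s_{U,v}}+z_v/x},
\]
so that $g_v=g_{V,v}$. List the neighbors of $v$ in $U$ as $w_1,w_2,\dots$, and let the subscript $i$ stand for the pair $(U\setminus\{v,w_1,\dots,w_{i-1}\},w_i)$. Telescoping gives $s_{U,v}=\sum_i\log(1+z_{w_i}\e^{-s_i}/x)$. With $o_i=z_{w_i}g_i/x$, we obtain
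\begin{equation}\label{rec}
\dot s_{U,v}+\sum_io_i\dot s_i=\frac1x\sum_ig_ia_{w_i},\qquad \sum_io_i\le s_{U,v},\qquad o_i\le\frac bx\e^{-s_i}.
\end{equation}

Consider any array $\alpha$ with $|\alpha_{U,v}+\sum_io_i\alpha_i|\le\beta_v$ for all $v\in U\subseteq V$. Let $\xi_v=\max_{U\ni v}\e^{-s_{U,v}/2}|\alpha_{U,v}|$. The Cauchy--Schwarz inequality and $s\e^{-s}\le1/\e$ give
\[
\xi_v\le\beta_v+\Big(\frac b{\e x}\sum_{w\in N(v)}\xi_w^2\Big)^{1/2}.
\]
The adjacency matrix has norm at most $\Delta$ on $\ell_{q/2}$. Hence $|\xi|_q\le|\beta|_q+\sqrt{1-\delta}\,|\xi|_q$, and so $|\xi|_q\le C|\beta|_q$.

Take $\alpha=\dot s$ and $\beta=\A|a|$. Since $|\dot g_{U,v}|\le|\dot s_{U,v}|+|a_v|/x$, the first bound follows. If $|a|_\infty\le1$, the case $q=\infty$ shows that all $\dot s_i$, $\dot g_i$ and $x\dot o_i$ are $O(1)$. Differentiating the equation in \eqref{rec}, we may therefore take $\alpha=\ddot s$ and $\beta=C\one$. This bounds $\ddot s$ and hence $\ddot g$, proving Claim 1.

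\smallskip
Part (i) follows by integration. The matrix $Dg$ is symmetric, so the case $q=\infty$ shows that it is bounded. Let $|a|_\infty,|a'|_\infty\le1$. By the symmetry of the third derivatives of $\log Z$, the partial derivative $\partial_v\langle a',Dg\,a\rangle$ equals the second derivative of $g_v$ in the directions $a,a'$. This is $O(1)$ by Claim 1 and polarization, which proves (ii) for $Dg$. For $D\pi$, use $D\pi=\diag(g)+\diag(z)Dg$.

For (iii), observe that $\Sigma(z)/x$ is the covariance matrix of $\one_I$ under $\nu_z$. The matrix $\Sigma(z)$ is bounded by (ii). For $v\in U$, let $F_v=1_{v\in I}-(z_v/x)1_{v\notin N[I]}$. Every function $f$ satisfies
\[
\E[F_vf(I)]=(z_v/x)\,\E\big[1_{v\notin N[I]}(f(I+v)-f(I))\big].
\]
Consequently $\E F_v=0$, $\E[F_v1_{u\in I}]=1_{u=v}\pi_v/x$, and
\[
0\le\E[F_uF_v]\le1_{u=v}\,b/x+1_{u\in N[v]}\,b^2/x^2.
\]
For $a\in\R^U$, the covariance of $\langle a,F\rangle$ and $\langle a,\one_I\rangle$ is thus at least $(c/x)\sum a_v^2$, while $\E\langle a,F\rangle^2\le(C/x)\sum a_v^2$. By Cauchy--Schwarz, the eigenvalues of $\Sigma(z)$ are at least $c$.

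Finally, on $U$ we have $\pi(z)-\pi(z')=\bar\Sigma(\log z-\log z')$, where $\bar\Sigma=\int_0^1\Sigma(z^t(z')^{1-t})\,dt$. For a suitable constant $C$, the matrix $\mathrm{Id}-\bar\Sigma/C$ has norm at most $1-c$ on $\ell_2$ and at most $2$ on $\ell_\infty$. By Riesz--Thorin interpolation, its norm on $\ell_p$ is at most $1-c/2$ for some $p\in(2,3]$ depending only on $\delta$. Hence $|\bar\Sigma^{-1}|_{p\to p}\le C$. This gives both remaining assertions, the first by taking $z'=z$.
\end{proof}

We fix this $p$ from now on. To compare a color class with the hard-core model, we reveal it gradually, as in the negative-fields localization of Chen and Eldan~\cite{CE}.

Let $y\in\{x+1,x,\dots,x-m\}$ and let $I$ have law $\mu=\mu_{H,y}$. Give the vertices independent uniform times in $[0,1]$, and let $I_t$ consist of the vertices of $I$ with time at most $t$. Put
\[
Q(t,J)=\sum_{I\supseteq J}\mu(I)(1-t)^{|I\setminus J|},\qquad r_v(t,J)=1_{v\notin J}\,\frac{xQ(t,J+v)}{Q(t,J)},
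\]
where $J\in\I(H)$ in the second formula. By Bayes' rule, $(I_t)$ is a Markov chain that adds $v$ at rate $r_v(t,I_t)/x$. Write $r_t=r(t,I_t)$ for the vector of scaled rates. By Lemma~\ref{ident} and (A1),
\begin{equation}\label{ends}
r_t\in[0,b]^V,\qquad r_0=(x/y)\one_H,\qquad r_1=\lambda^{H-I,y-1}\one_{V\setminus N[I]}.
\end{equation}
For $z\in[0,b]^V$, define
\[
\Gamma(t,z)=\diag(z)\,Dg((1-t)z)\,\diag\big(g((1-t)z)\big)^{-1}.
\]
By Lemma~\ref{hc}, this matrix is bounded and
\begin{equation}\label{gamma}
|\Gamma(t,z)-\Gamma(t,z')|_{\infty\to1}\le C|z-z'|_1.
\end{equation}

\begin{lemma}\label{oneclass}
The process $r_t$ is a martingale. If $y\le x$, put
\[
z_t=\lambda^{H,y}\one_{V\setminus N[I_t]},\qquad \kappa_t=r_t-z_tg((1-t)z_t).
\]
Let $M_t$ solve $\frac{d}{dt}M_t=M_t\Gamma(t,z_t)$ with $M_0=\mathrm{Id}$, and let $L=M_1\diag(\one_{H\setminus N[I]})$. Then $M_t$, $M_t^{-1}$ and $L$ are bounded, and
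\[
\frac xy\one_H-\pi(\lambda^{H,y})=\E\big[L(\lambda^{H-I,y-1}-\lambda^{H,y})\big],\qquad
\|\kappa_t\|_1\le C\big\|(\lambda^{H-I,y-1}-\lambda^{H,y})\one_{H-I}\big\|_1.
\]
\end{lemma}

\begin{proof}
From $\partial_tQ(t,J)=-\sum_{v\notin J}Q(t,J+v)$ we get
\begin{equation}\label{backward}
\partial_tr(t,J)+\frac1x\sum_{v\in H\setminus N[J]}r_v(t,J)\big(r(t,J+v)-r(t,J)\big)=0,
\end{equation}
so $r_t$ is a martingale.

Apply the same construction to $\nu_z$ in place of $\mu$, with $z=\lambda^{H,y}$. The scaled rates are then $\hat r(t,J)=z^Jg((1-t)z^J)$, where $z^J=z\one_{V\setminus N[J]}$, and they also satisfy \eqref{backward}. Direct differentiation gives, at every $z$,
\[
x\,\partial_vg_u(z)=g_v(z)\big(1_{u\notin N[v]}\,g_u(z\one_{V\setminus N[v]})-g_u(z)\big).
\]
Hence, for $v\in H\setminus N[J]$, the $v$-th column of $\Gamma(t,z^J)$ is $(\hat r(t,J+v)-\hat r(t,J))/x$. It follows that $\hat r(t,I_t)$ has drift $\Gamma(t,z_t)\kappa_t$ under $\mu$. Thus $\kappa_t$ has drift $-\Gamma(t,z_t)\kappa_t$, and $M_t\kappa_t$ is a martingale. Gr\"onwall's inequality bounds $M_t^{\pm1}$. Both assertions now follow from
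\[
M_t\kappa_t=\E[M_1\kappa_1\mid(I_s)_{s\le t}],\qquad \kappa_1=(\lambda^{H-I,y-1}-\lambda^{H,y})\one_{H\setminus N[I]}.\qedhere
\]
\end{proof}

We now remove several color classes. Call a random set $W\subseteq V$ \emph{sparse} if $\Pr(S\subseteq W)\le(b/x)^{|S|}$ for all $S\subseteq V$. The sets $I$ and $I_t$ above are sparse by Lemma~\ref{ident}(ii). If $W$ is sparse, then $\|x\A\one_W\|_4\le C$. Indeed, each coordinate counts the elements of $W$ in a set of size at most $Cx$, so its first four factorial moments are bounded.

Fix a sparse $W$ and $y_0\in\{x,x-1\}$. Put $H_0=V\setminus W$ and $y_k=y_0-k$. In \emph{step $k$}, where $0\le k<m$, obtain $H_{k+1}$ from $H_k$ by deleting a set drawn from $\mu_{H_k,y_k}$. Let $\E_k$ denote expectation conditional on everything before step $k$. As $V\setminus H_k$ is a union of $k+1$ sparse sets,
\begin{equation}\label{sparse}
\|x\A\one_{V\setminus H_k}\|_4\le C(k+1),\qquad \|\one_{V\setminus H_k}\|_1\le C(k+1)/x.
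\end{equation}
Define
\[
\Lambda_k=\lambda^{H_k,y_k},\quad \sigma_k=\frac x{y_k}\one_{H_k},\quad X_k=x(\Lambda_k-\sigma_k\zeta),\quad \eta_k=X_{k+1}-X_k+\frac{x^2}{y_ky_{k+1}}\zeta.
\]
By Lemma~\ref{ident}(i), $\Lambda_k$, $\sigma_k$ and $X_k$ are martingales. On $H_{k+1}$ we have $\eta_k=x(\Lambda_{k+1}-\Lambda_k)$. Hence, with $L_k$ the matrix of Lemma~\ref{oneclass} for step $k$,
\begin{equation}\label{star}
x\big(\sigma_k-\pi(\Lambda_k)\big)=\E_k[L_k\eta_k].
\end{equation}

\begin{lemma}\label{first}
$\|X_k\|_p\le C(k+1)$ for $0\le k\le m/2$.
\end{lemma}

\begin{proof}
Let $k<m$. We have $x|\sigma_k-\one_{H_k}|_\infty\le C(k+1)$. By (A2),
\[
\pi(\zeta\one_{H_k})-\one_{H_k}=\zeta\one_{H_k}\big(g(\zeta\one_{H_k})-g(\zeta)\big),
\]
which has $\|\cdot\|_p$-norm at most $C(k+1)/x$ by Lemma~\ref{hc}(i) and \eqref{sparse}. Thus Lemma~\ref{hc}(iii) and \eqref{star} yield
\begin{align*}
\|X_k\|_p&\le Cx\|\pi(\Lambda_k)-\pi(\zeta\one_{H_k})\|_p+C(k+1)\\
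&\le C\|X_{k+1}-X_k\|_p+C(k+1).
\end{align*}
Put $a_k=\|X_k\|_p^p$. Since $p\ge2$, all real $s,t$ satisfy $|s+t|^p\ge|s|^p+p|s|^{p-2}st+c|t|^p$. The martingale property therefore gives $c\|X_{k+1}-X_k\|_p^p\le a_{k+1}-a_k$. Hence $a_k\le C(a_{k+1}-a_k)+C(k+1)^p$, that is,
\[
a_k\le\theta\big(a_{k+1}+(k+1)^p\big),\qquad\theta=C/(C+1)<1.
\]
Iterate this up to $m$. Since $a_m\le(Cx)^p$ and $\theta^{m/2}x^p=o(1)$, the lemma follows.
\end{proof}

Lemma~\ref{first} determines $\Lambda_0$ up to an error of order $1/x$. This is also the order of the effect of changing $y_0$ from $x$ to $x-1$. The next lemma shows that the two errors cancel to leading order.

\begin{lemma}\label{second}
Uniformly over sparse random sets $W$, we have $\|xh(W)-\Sigma(\zeta)^{-1}\one\|_2=o(1)$.
\end{lemma}

\begin{proof}
Run the process twice from the same $H_0=V\setminus W$, with $y_0=x$ and $y_0'=x-1$. Primes refer to the second run. In each step, couple the two revealing chains as follows. Give every vertex $v$ a fresh Poisson clock of rate $b/x$, and give each ring an independent uniform mark in $[0,b]$. A chain adds $v$ at a ring if the mark is below its current value of $r_v$.

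Conditionally on the joint history before a step, each run has its correct law in that step. So the martingale properties and \eqref{star} remain valid when $\E_k$ refers to the joint history. For fixed $k$, Lemmas~\ref{oneclass} and~\ref{first} and \eqref{sparse} give, in step $k$ of either run,
\begin{equation}\label{apriori}
\|\eta_k\|_p\le C_k,\qquad\|\Lambda_k-\zeta\|_1\le C_k/x,\qquad\|\kappa_t\|_1\le C_k/x.
\end{equation}
Write $X\approx X'$ if $\|X-X'\|_2=o(1)$. Call a random matrix $B$ \emph{negligible} if it is bounded and $\E|B|_{\infty\to1}\le C_k/x$.

\smallskip
\noindent{\bf Claim 1}. If $B$ is negligible and $\|X\|_p\le C_k$, then $BX\approx0$. No independence is required.

\smallskip
Split $X=X^\flat+X^\sharp$, where $X^\flat$ retains the coordinates of modulus at most $K=x^{1/4}$. Then $\|BX^\sharp\|_2\le C_kK^{1-p/2}$. Also $|BX^\flat|_2^2\le|BX^\flat|_1|BX^\flat|_\infty\le CK^2|B|_{\infty\to1}$. Taking expectations proves the claim, since $p>2$.

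\smallskip
\noindent{\bf Claim 2}. $\|\one_{H_k}-\one_{H_k'}\|_1\le C_k/x^2$, and $L_k'-L_k$ is negligible.

\smallskip
In step $k$, let $\phi(t)=x\|\one_{I_t}-\one_{I_t'}\|_1$. A new disagreement requires a ring accepted by exactly one chain, so $\phi(t)\le\int_0^t\|r_s-r_s'\|_1\,ds$. By \eqref{apriori}, Lemma~\ref{hc}(ii) and $\Delta+1\le Cx$,
\[
\|r_t-r_t'\|_1\le C_k/x+C\|z_t-z_t'\|_1,\qquad\|z_t-z_t'\|_1\le C_k/x+C\phi(t).
\]
By Gr\"onwall's inequality, $\phi(t)$ and $\|z_t-z_t'\|_1$ are at most $C_k/x$. Summing over the steps before $k$ gives the first assertion. By \eqref{gamma}, the matrix
\[
M_1-M_1'=\int_0^1M_t\big(\Gamma(t,z_t)-\Gamma(t,z_t')\big)(M_t')^{-1}M_1'\,dt
\]
is negligible. The diagonal factors in $L_k$ and $L_k'$ indicate the supports of $z_1$ and $z_1'$. They differ coordinatewise by at most $|z_1-z_1'|$, because nonzero coordinates are at least $1$. Claim 2 follows.

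\smallskip
Put $w=D\pi(\zeta)^{-1}\one=\diag(\zeta)\Sigma(\zeta)^{-1}\one$ and $Y_k=X_k'-X_k+\zeta-w$. Then $Y_k$ is a martingale. By Lemmas~\ref{hc}(iii) and~\ref{first}, $|w|_p\le C$ and $\|Y_k\|_p\le C(k+1)$ for $k\le m/2$.

\smallskip
\noindent{\bf Claim 3}. For fixed $k$, $\|Y_k\|_2\le C\|Y_{k+1}-Y_k\|_2+o(1)$, where $C$ does not depend on $k$.

\smallskip
Let $U=H_k\cap H_k'$. Subtracting the two instances of \eqref{star} gives
\begin{equation}\label{diff}
\frac{x^2}{y_ky_k'}\one_U-x\big(\pi(\Lambda_k')-\pi(\Lambda_k)\big)\one_U
=\one_U\,\E_k\big[L_k'(\eta_k'-\eta_k)+(L_k'-L_k)\eta_k\big].
\end{equation}
We have $\eta_k'-\eta_k\approx Y_{k+1}-Y_k$. By Claims 1 and 2, the right side of \eqref{diff} has $\|\cdot\|_2$-norm at most $C\|Y_{k+1}-Y_k\|_2+o(1)$.

We turn to the left side. By \eqref{sparse}, $\diag(\one_{V\setminus U})$ is negligible. So the first term is $\approx\one$, and the vector
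\[
S_k=x(\Lambda_k'-\Lambda_k)\one_U=\Big(X_k'-X_k+\frac{x^2}{y_ky_k'}\zeta\Big)\one_U
\]
satisfies $\|S_k\|_p\le C_k$ and $S_k\approx Y_k+w$. By Lemma~\ref{hc}(i),
\[
x\|\pi(\Lambda_k)\one_U-\pi(\Lambda_k\one_U)\|_2\le C\|x\A\one_{H_k\setminus U}\|_2.
\]
The vector $x\A\one_{H_k\setminus U}$ has $\|\cdot\|_1$-norm at most $C_k/x$ by Claim 2, and $\|\cdot\|_4$-norm at most $C_k$ by \eqref{sparse}. By H\"older's inequality it is $\approx0$. The same applies to the second run. Hence
\[
x\big(\pi(\Lambda_k')-\pi(\Lambda_k)\big)\one_U\approx x\big(\pi(\Lambda_k'\one_U)-\pi(\Lambda_k\one_U)\big)=BS_k,
\]
where $B$ is the average of $D\pi$ over the segment from $\Lambda_k\one_U$ to $\Lambda_k'\one_U$. By Lemma~\ref{hc}(ii), \eqref{sparse} and \eqref{apriori}, $B-D\pi(\zeta)$ is negligible. So the left side of \eqref{diff} is
\[
\approx\one-D\pi(\zeta)(Y_k+w)=-D\pi(\zeta)Y_k.
\]
Since $|D\pi(\zeta)^{-1}|_{2\to2}\le C$ by Lemma~\ref{hc}(iii), Claim 3 holds.

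\smallskip
The martingale property gives $\|Y_{k+1}-Y_k\|_2^2=\|Y_{k+1}\|_2^2-\|Y_k\|_2^2$. Thus Claim 3 implies $\|Y_k\|_2^2\le\theta\|Y_{k+1}\|_2^2+o(1)$ for some $\theta<1$ depending only on $\delta$. For every fixed $k$ it follows that
\[
\|Y_0\|_2^2\le C\theta^k(k+1)^2+o(1).
\]
Letting $x\to\infty$ and then $k\to\infty$, we obtain $Y_0\approx0$, and so $S_0\approx w$.

Finally, the mean value theorem gives $xh(W)=S_0/\tilde\Lambda$, where $\tilde\Lambda$ lies between $\Lambda_0$ and $\Lambda_0'$ on $H_0$ and is set equal to $\zeta$ on $W$. The matrix $\diag(1/\tilde\Lambda-1/\zeta)$ is negligible by \eqref{apriori}. Hence $xh(W)\approx w/\zeta=\Sigma(\zeta)^{-1}\one$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

We first verify admissibility.

\begin{lemma}\label{adm}
Under the hypotheses of Theorem~\ref{main}, with $x_0$ large enough, $(G,x)$ is $\delta$-admissible for some $\delta$ depending only on $\eps$.
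\end{lemma}

\begin{proof}
In this proof, constants and $o(1)$ terms depend on $\eps$. We use the following consequence of Ramsey's theorem: a graph with at most $s$ vertices and clique number at most $1/\eps$ has chromatic number $o(s)$ as $s\to\infty$.

In cases (i)--(iii) we have $d\le x/(1+\eps)$, and in case (iv) we have $\chi(G)=o(x)$. So $\chi(G)\le x-2m$ in all cases. If $x$ is not an integer, then $\rho(G)<x-2m$. Thus $x,x-1,\dots,x-2m$ are feasible. Below, $y$ ranges over the values in (A1). Lemma~\ref{ident}(iii) gives $\lambda^{H,y}_v\ge1$ for $v\in H$.

Let $\mu=\mu_{G,x}$, and consider the relative entropy
\[
\mathcal D(z)=\sum_I\mu(I)\log\frac{\mu(I)}{\nu_z(I)},\qquad z\in(0,\infty)^V.
\]
Since $\mu$ has full support and $\nu_z(\{v\})/\nu_z(\emptyset)=z_v/x$, the function $\mathcal D$ tends to infinity when some $z_v$ tends to $0$ or $\infty$. It therefore has a minimizer $\zeta$. The vanishing of its gradient says that $\nu_\zeta$ and $\mu$ have the same vertex marginals. Thus $\pi(\zeta)=\one$ and $\zeta_v=1/g_v(\zeta)\ge1$. It remains to find a common upper bound $b$ for all $\lambda_v^{H,y}$ and $\zeta_v$ that satisfies (A3).

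\smallskip
\noindent{\bf Case (i)}. Put $\alpha=\Delta/x$. The union bound and Lemma~\ref{ident} give
\begin{equation}\label{union}
\lambda_v^{H,y}\le\frac x{y-\Delta},\qquad\zeta_v\le\frac x{x-\Delta-1}.
\end{equation}
So we may take $b=1/(1-\alpha)+o(1)$. Then $b\Delta/x\le1/(1/\e+\eps)+o(1)$, which gives (A3).

\smallskip
\noindent{\bf Case (ii)}. Again put $\alpha=\Delta/x$. Take a uniform proper $y$-coloring of $H-v$, and condition on the colors outside $N(v)$. As $N(v)$ is independent, the neighbors $u$ of $v$ in $H$ receive color $1$ independently. Their probabilities $p_u$ of doing so satisfy $p_u\le1/(y-\Delta)$ and $\E p_u=1/y$. By Jensen's inequality,
\[
\E\prod_u(1-p_u)\ge\exp(-\alpha-o(1)).
\]
Hence $\lambda_v^{H,y}\le\e^\alpha+o(1)$ by Lemma~\ref{ident}(iii).

The same argument applies to $\nu_\zeta$ given $v\notin I$, after conditioning on $I\setminus N(v)$. Here $p_u\le\zeta_u/x=O(1/x)$ by \eqref{union}, and $\E p_u=1/(x-1)$. So we may take $b=\e^\alpha+o(1)$, and $b\Delta/x\le\e/(1+\eps)+o(1)$.

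\smallskip
\noindent{\bf Cases (iii) and (iv)}. Here $n\le x/\eps$, so any constant $b$ will do. It suffices to prove
\begin{equation}\label{empty}
\mu_{H,y}(\emptyset)\ge c\qquad\text{for all $H$ and $y$}.
\end{equation}
Indeed, \eqref{empty} and Lemma~\ref{ident}(iii) give $\lambda_v^{H,y}\le C$, and hence $\mu(I)\le(C/x)^{|I|}$. As $\nu_{\one}(I)\ge x^{-|I|}\e^{-n/x}$ and $\E_\mu|I|=n/x$, we get $\mathcal D(\zeta)\le\mathcal D(\one)\le C$. The log-sum inequality gives $\mathcal D(\zeta)\ge-\mu(\emptyset)\log\nu_\zeta(\emptyset)-\log2$. Therefore $1/\zeta_v=g_v(\zeta)\ge\nu_\zeta(\emptyset)\ge c$.

To prove \eqref{empty}, let $K$ and $\ell$ be constants chosen below, and remove $\ell$ successive classes $I_1,\dots,I_\ell$ starting from $(H,y)$. A given tuple of disjoint independent sets has probability $P_{H-I_1-\dots-I_\ell}(y-\ell)/P_H(y)$, which depends only on its union. In particular, the classes are exchangeable.

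For $B\subseteq\{1,\dots,\ell\}$, let $H_B$ be the graph induced by $\bigcup_{i\in B}I_i$. Given $H_B$, the classes indexed by $B$ form a uniform proper $|B|$-coloring of it. Call $B$ \emph{good} if $|H_B|\le K\ell$ and $\chi(H_B)<|B|$. In that event, any specified class indexed by $B$ is empty with conditional probability at least $\ell^{-K\ell}$. So if a good set exists with probability at least $1/2$, then \eqref{empty} holds with $c=2^{-\ell-1}\ell^{-K\ell}$.

In case (iv), take $K=4/\eps$ and $B=\{1,\dots,\ell\}$. By Markov's inequality, $|H_B|\le K\ell$ with probability at least $1/2$. For large $\ell$, Ramsey's theorem then makes $B$ good.

In case (iii), choose $\gamma=\gamma(\eps)>0$ with $d/(x-2m)\le1-4\gamma$ and $n/(x-2m)\le1/\gamma$. Put $K=4/\gamma^2$ and $B=\{i:|I_i|\le K\}$. Two applications of Markov's inequality give $|B|>(1-\gamma)\ell$ with probability at least $3/4$.

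Fix a degeneracy ordering. Call a vertex of $I_1\cup\dots\cup I_\ell$ \emph{bad} if it has more than $(1-3\gamma)\ell$ earlier neighbors in $H_B$. Condition on $I_1$ and let $v\in I_1$. Each later class contributes between $0$ and $K$ to this count for $v$, with mean at most $1-4\gamma$ given the preceding classes. By Azuma's inequality, $v$ is bad with probability at most $\exp(-\gamma^2\ell/(2K^2))$. By exchangeability, the expected number of bad vertices is at most $(\ell/\gamma)\exp(-\gamma^2\ell/(2K^2))$.

Take $\ell\ge1/\gamma$ so large that this is at most $\gamma\ell/4$. With probability at least $1/2$, we then have both $|B|>(1-\gamma)\ell$ and at most $\gamma\ell$ bad vertices. Give each bad vertex of $H_B$ its own color and color the rest greedily. This shows that
\[
\chi(H_B)\le(1-3\gamma)\ell+1+\gamma\ell<|B|,
\]
so $B$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
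By Lemma~\ref{adm}, the results of Section~\ref{sec3} apply, and $x-1,x,x+1$ are feasible. Draw $I$ from $\mu_{G,x+1}$ and reveal it gradually. Since $\psi(\emptyset)=0$,
\[
\E\psi(I)=\frac1{x^2}\int_0^1\E\langle r_t,\,xh(I_t)\rangle\,dt,
\]
where $\langle\cdot,\cdot\rangle$ is the unnormalized inner product. Each $I_t$ is sparse. By \eqref{ends} and Lemma~\ref{oneclass}, $r_t\in[0,b]^V$ and $\E r_t=\frac x{x+1}\one$. Hence Lemma~\ref{second} gives
\[
\E\psi(I)=\frac1{x^2}\Big(\frac x{x+1}\langle\one,\Sigma(\zeta)^{-1}\one\rangle+o(1)\,n\Big).
\]
The eigenvalues of $\Sigma(\zeta)$ lie in $[c,C]$, so $\E\psi(I)\ge cn/x^2$ for large $x$. By Lemma~\ref{ident}(iv) and Jensen's inequality,
\[
\frac{P_G(x)^2}{P_G(x-1)P_G(x+1)}\ge\exp(\E\psi(I))\ge\exp(cn/x^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
We may assume $\eps\le1$. By Lemma~\ref{zeros}, $x\ge(1+\eps)\rho(G)$. We apply Theorem~\ref{main} with $\eps/6$ in place of $\eps$. If $\tau(G)=4.25\Delta$, then (i) holds. Otherwise $n\ge2$ and $\tau(G)\ge\max\{d,n/6\}$, so $x\ge d+\eps n/6$ and (iii) holds.
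\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
We use a coupling of the kind in~\cite{Jerrum}. Let $v\in H\subseteq V$. Start from uniform proper colorings $f$ and $f'$ of $H-v$ with $x$ and $x-1$ colors. Repeatedly choose a uniform vertex and recolor it uniformly from its available colors in each coloring, coupling the two choices optimally. A Ces\`aro limit gives a stationary law of $(f,f')$ with uniform marginals.

Suppose that $f$ and $f'$ differ at $j$ neighbors of the chosen vertex. Each of its two sets of available colors has at most $j+1$ elements outside the other, and the larger set has size at least $x-\Delta$. So the new colors differ with probability at most $(j+1)/(x-\Delta)$. By stationarity, $\beta=\max_u\Pr(f(u)\ne f'(u))$ satisfies $\beta\le(\Delta\beta+1)/(x-\Delta)$; we set $\beta=0$ if $H-v$ is empty. Hence $\Delta\beta\le\Delta/(x-2\Delta)\le1$. With $S=N(v)\cap H$, we obtain
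\[
\frac{P_H(x)}{P_{H-v}(x)}=x-\E|f(S)|\ge x-1-\E|f'(S)|=\frac{P_H(x-1)}{P_{H-v}(x-1)}.
\]
This is the monotonicity that underlies the proof in~\cite{ZD}. It says that every $h_v(J)$ is nonnegative. Thus $\psi\ge0$, and Lemma~\ref{ident}(iv) gives \eqref{welsh}.
\end{proof}

\section{Further problems}\label{sec5}

For large integers, the optimal coefficient of $\Delta$ now lies between $1$ and $1+1/\e$. It is at most $1$ for triangle-free graphs by Theorem~\ref{main}(ii), and for graphs with $n=O(\Delta)$ by Theorem~\ref{main}(iii).

\begin{problem}
Does \eqref{welsh} hold for every graph and every integer $x\ge\Delta+1$?
\end{problem}

For real $x$, the coefficient $4.25$ in Theorem~\ref{real} comes only from the known bound on real zeros. Sokal conjectured that $\rho(G)\le\Delta$ (see~\cite{DK,BR}). This would extend Theorem~\ref{main}(i) to all large real $x\ge(1+1/\e+\eps)\Delta$.

Finally, Theorem~\ref{main}(iii) shows that the function in the following problem is $o(n)$.

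\begin{problem}
Determine the growth of the least $f(n)\ge0$ such that \eqref{welsh} holds for every graph of order $n$ and every integer $x\ge d+f(n)$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{BR} F. Bencs and G. Regts, Improved bounds on the zeros of the chromatic polynomial of graphs and claw-free graphs, arXiv:2505.04366.
\bibitem{Brenti} F. Brenti, Expansions of chromatic polynomials and log-concavity, \emph{Trans. Amer. Math. Soc.} 332 (1992), 729--756.
\bibitem{CE} Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, \emph{Proc. FOCS}, 2022.
\bibitem{DK} F.M. Dong and K.M. Koh, Two results on real zeros of chromatic polynomials, \emph{Combin. Probab. Comput.} 13 (2004), 809--813.
\bibitem{DKT} F.M. Dong, K.M. Koh and K.L. Teo, \emph{Chromatic Polynomials and Chromaticity of Graphs}, World Scientific, 2005.
\bibitem{Fad} S. Fadnavis, On Brenti's conjecture about the log-concavity of the chromatic polynomial, arXiv:1104.0707.
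\bibitem{Jerrum} M. Jerrum, A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph, \emph{Random Structures Algorithms} 7 (1995), 157--165.
\bibitem{Lacker} D. Lacker, Quantitative approximate independence for continuous mean field Gibbs measures, arXiv:2105.03238.
\bibitem{MP} M. Michelen and W. Perkins, Potential-weighted connective constants and uniqueness of Gibbs measures, arXiv:2109.01094.
\bibitem{RW} Z. Ren and S. Wang, Size of chaos for Gibbs measures of mean field interacting diffusions, arXiv:2411.14236.
\bibitem{Seymour} P. Seymour, Two chromatic polynomial conjectures, \emph{J. Combin. Theory Ser. B} 70 (1997), 184--196.
\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c} and Y. Yin, Spatial mixing and the connective constant: optimal bounds, \emph{Probab. Theory Related Fields} 168 (2017), 153--197.
\bibitem{Weitz} D. Weitz, Counting independent sets up to the tree threshold, \emph{Proc. STOC}, 2006, 140--149.
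\bibitem{Yang} X. Yang, Glauber dynamics for sampling colorings: rapid mixing above $(1+1/\e)\Delta$ via hidden hard-core models, arXiv:2611.04699.
\bibitem{ZD} M. Zhang and F. Dong, A sharp form of Welsh's log-concavity inequality for chromatic polynomials, arXiv:2611.32465.
\end{thebibliography}

\end{document}
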